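\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\trid}{\triangleright}
\newcommand{\ndZ}{\mathbb{Z}}
\newcommand{\ndQ}{\mathbb{Q}}
\newcommand{\ndC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\fie}{\Bbbk}
\newcommand{\NA}{\mathfrak{B}}
\newcommand{\Hilb}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\rA}{\mathcal{A}}
\newcommand{\rB}{\mathcal{B}}
\newcommand{\rC}{\mathcal{C}}
\newcommand{\rT}{\mathcal{T}}
\newcommand{\rD}{\mathbb{D}_3}

\begin{document}

\title[Nichols algebras with many quadratic relations]{A short proof of the
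classification of Nichols algebras with many quadratic relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gra\~na, Heckenberger and Vendramin on
Nichols algebras of group type with many quadratic relations, over an arbitrary
field. The nine racks of the classification are read off from the non-commuting
graph of a conjugacy class. The Hilbert series in positive characteristic are
deduced from the previously known complex ones by comparing cyclotomic factors.
\end{abstract}

\maketitle

\section{Introduction}

A finite classification is best understood when its proof shows why the list
ends where it does. This is particularly desirable for Nichols algebras, on
which the lifting method of Andruskiewitsch and Schneider \cite{AS98} bases the
study of pointed Hopf algebras. Irreducible Yetter-Drinfeld modules over
nonabelian groups seldom have a finite-dimensional Nichols algebra. The first
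examples are due to Fomin and Kirillov \cite{FK} and to Milinski and Schneider
\cite{MS}, and further ones to Andruskiewitsch and Gra\~na \cite{AG,zoo}.
Recent work in characteristic zero shows that there are no others of prime rank
\cite{HMV}, and none over the transpositions of $\Sym_n$ with $n\ge6$
\cite{FK6}.

Gra\~na, Heckenberger and Vendramin \cite[Thm.\,4.14]{GHV} characterized the
algebras of Table~\ref{tab:nichols} by an inequality in degree two, and also by
a factorization of the Hilbert series into polynomials
$(n)_t=1+t+\dots+t^{n-1}$. Two parts of their proof are laborious. The racks are
found by completing multiplication tables, for each of the ten cycle types of a
non-trivial permutation moving at most six points. The Hilbert series are
carried from $\ndC$ to other fields one algebra at a time, by applying products
of up to forty skew-derivations to a monomial of top degree; one algebra in
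characteristic two needs a Gr\"obner basis in addition. Later work of
Heckenberger, Lochmann and Vendramin offers another way to the racks:
by \cite[Thm.\,2.7]{HLV2} they have at most $19$ elements, so they can be looked
up in the computer-generated list of \cite{V1}.

The purpose of this note is to replace both parts by short arguments. The
theorem of \cite{GHV} is restated as Theorem~\ref{thm:YD}. For the racks
(Theorem~\ref{thm:racks}) we only distinguish whether an element acts with one
non-trivial cycle or with several. One cycle gives an affine line or the
octahedron, and several cycles give the transpositions of $\Sym_4$ or $\Sym_5$.
For the Hilbert series, Theorem~\ref{thm:fields} shows that a change of the field
can only turn factors $(6)_t$ into $(3)_t$, so the factorization survives for all
algebras at once. The appendix, which is not needed for Theorem~\ref{thm:YD},
shows that such a change happens exactly once.

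As in \cite{GHV}, the Hilbert series over $\ndC$ are quoted from earlier work,
see Theorem~\ref{thm:complex}. The larger ones were obtained by computer, and we
do not reprove them. Otherwise we use only textbook facts, and no result of
\cite{GHV}.

Several ideas are borrowed. The count of quadratic relations by orbits is that
of \cite{GHV}. Racks with one cycle were classified in general by Vendramin
\cite{V2} and by Lages and Lopes \cite{LL}, see also \cite{Bo}; the Frobenius
group and the equivalence relation in Subsection~\ref{ss:one} occur in these
papers. The lines in Subsection~\ref{ss:several} come from Fischer's theory of
$3$-transpositions \cite{Fi}, which was related to our subject in \cite{HLV1}.
Integral forms of Nichols algebras are used in \cite{GHV,HMV}, and
Lemma~\ref{lem:divides} is a braided form of an argument of Milnor and Moore
\cite[\S4]{MM}. We know of no earlier source for the reduction to one type of
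cycle in Subsection~\ref{ss:several} or for Theorem~\ref{thm:fields}.

\begin{table}[ht]
\caption{The Nichols algebras of the classification}
\label{tab:nichols}
\begin{center}
\begin{tabular}{|l|r|r|l|l|}
\hline
Rack & Rank & Dimension & Hilbert series & Field\\
\hline
$\rD$ & 3 & $12$ & $(2)_t^2(3)_t$ & any\\
\hline
$\rT$ & 4 & $72$ & $(2)_t^2(3)_t(6)_t$ & $\mathrm{char}\,\fie\ne2$\\
\hline
$\rT$ & 4 & $36$ & $(2)_t^2(3)_t^2$ & $\mathrm{char}\,\fie=2$\\
\hline
$\Aff(5,2)$, $\Aff(5,3)$ & 5 & $1280$ & $(4)_t^4(5)_t$ & any\\
\hline
$\rA$, $\rB$ & 6 & $576$ & $(2)_t^2(3)_t^2(4)_t^2$ & any\\
\hline
$\Aff(7,3)$, $\Aff(7,5)$ & 7 & $326592$ & $(6)_t^6(7)_t$ & any\\
\hline
$\rC$ & 10 & $8294400$ & $(4)_t^4(5)_t^2(6)_t^4$ & any\\
\hline
\end{tabular}
\end{center}
\end{table}

\section{Racks}

\subsection{Generalities}

We keep the standing assumptions of \cite{GHV}: $G$ is a nonabelian group
generated by a finite conjugacy class $X$. Put $d=\#X$ and
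$\varphi_g(x)=g\trid x=gxg^{-1}$ for $g\in G$ and $x\in X$. The pair $(X,\trid)$
is a \textit{rack}, and a morphism of racks is a map preserving $\trid$. The
permutations $\varphi_g$ form the transitive group $\Inn(X)\simeq G/Z(G)$, which
is generated by the mutually conjugate elements $\varphi_x$, $x\in X$. If
$\varphi_x^r=\id$, then $x^r$ is central and hence the same for all $x\in X$.

\begin{example}
For $\alpha\in\FF_q\setminus\{0,1\}$ let $\Aff(q,\alpha)$ be the set $\FF_q$ with
$a\trid b=(1-\alpha)a+\alpha b$. We write $\rD=\Aff(3,2)$ and
$\rT=\Aff(4,\omega)$; the two choices of $\omega$ are Galois conjugate and both
give the rack of the tetrahedron. The classes of transpositions of $\Sym_4$ and
$\Sym_5$ are called $\rA$ and $\rC$, and the class of $4$-cycles of $\Sym_4$ is
called $\rB$.
\end{example}

Let $\Gamma$ be the graph on $X$ in which two elements are adjacent if they do
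not commute. The set $N(x)$ of neighbors of $x$ is the set of points moved by
$\varphi_x$. Its size $m$ does not depend on $x$, and $m\ge2$.

\begin{lem}
\label{lem:connected}
Assume that $m\le6$. If $E$ is a non-empty $G$-stable set of edges of $\Gamma$,
then the graph $(X,E)$ is connected. In particular, $\Gamma$ is connected.
\end{lem}

\begin{proof}
Let $\{x,y\}\in E$. The component of $x$ contains the two points $y$ and
$x\trid y$, which are moved by $x$. As $G$ permutes the components transitively,
all of them have at least three points. If there is more than one component,
then some element of $X$, and by conjugacy $x$ itself, permutes the components
non-trivially. Then $x$ moves all points of two components other than its own,
and $m\ge2+3+3$.
\end{proof}

\subsection{Braided action}

Consider the permutation $c(x,y)=(x\trid y,x)$ of $X\times X$, and let $n(x,y)$
be the size of the orbit of $(x,y)$. Thus $c^i(x,y)=(a_{i+1},a_i)$, where
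\begin{equation}
\label{eq:walk}
a_0=y,\qquad a_1=x,\qquad a_{i+1}=a_i\trid a_{i-1}.
\end{equation}

\begin{lem}
\label{lem:braid}
The number $n(x,y)$ is the least $n\ge1$ such that $xyx\cdots=yxy\cdots$ with
$n$ factors on each side. In particular, $n(x,y)=n(y,x)$, and $n(x,y)\ge3$ if
and only if $y\in N(x)$.
\end{lem}

\begin{proof}
We have $a_{i+1}a_i=xy$ and hence $a_{i+2}=(xy)\trid a_i$ for all $i$. By
induction $a_i=P_iP_{i-1}^{-1}$ for $i\ge1$, where $P_i=xyx\cdots$ has $i$
factors. Now $c^i(x,y)=(x,y)$ is equivalent to $a_i=y$, that is, to
$P_i=yP_{i-1}$.
\end{proof}

If $n(x,y)=3$, then $xyx=yxy$, and conjugation by this element exchanges $x$ and
$y$. Moreover $y^{\pm1}\trid x=x^{\mp1}\trid y$. With $y_i=x^i\trid y$ this gives
\begin{equation}
\label{eq:three}
y_i\trid y_{i+1}=x,\qquad y_i\trid x=y_{i-1}\qquad\text{for all }i\in\ndZ.
\end{equation}

The positive number
\[
\cS=\sum_{y\in N(x)}\Bigl(\frac12-\frac1{n(x,y)}\Bigr)
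\]
does not depend on $x$. The number of $c$-orbits outside the diagonal of
$X\times X$ is
\begin{equation}
\label{eq:orbits}
\sum_{x\ne y}\frac1{n(x,y)}=\binom d2-d\cS.
\end{equation}

\begin{thm}
\label{thm:racks}
The inequality $\cS\le1$ holds if and only if $X$ is isomorphic to one of the
nine racks in Table~\ref{tab:racks}.
\end{thm}

\begin{proof}
For each of these racks $\Inn(X)$ is transitive on ordered pairs of adjacent
elements, so the table is checked on a single pair. The converse is proved in
Section~\ref{s:proof}.
\end{proof}

\begin{table}[ht]
\caption{The racks with $\cS\le1$}
\label{tab:racks}
\begin{center}
\begin{tabular}{|l|c|c|c|c|}
\hline
Rack & $d$ & $m$ & $n(x,y)$ for $y\in N(x)$ & $\cS$\\
\hline
$\rD$ & 3 & 2 & 3 & $1/3$\\
\hline
$\rT$ & 4 & 3 & 3 & $1/2$\\
\hline
$\Aff(5,2)$, $\Aff(5,3)$ & 5 & 4 & 4 & $1$\\
\hline
$\rA$, $\rB$ & 6 & 4 & 3 & $2/3$\\
\hline
$\Aff(7,3)$, $\Aff(7,5)$ & 7 & 6 & 3 & $1$\\
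\hline
$\rC$ & 10 & 6 & 3 & $1$\\
\hline
\end{tabular}
\end{center}
\end{table}

\section{The proof of Theorem \ref{thm:racks}}
\label{s:proof}

Assume that $\cS\le1$. Every summand of $\cS$ is at least $1/6$. Hence $m\le6$,
and if $m=6$ then $n(x,y)=3$ for all adjacent $x,y$. By a cycle of $\varphi_x$ we
mean one of length at least two. Let $k$ be the number of these cycles.

\subsection{The case $k=1$}
\label{ss:one}

If $x$ and $z$ commute, then $N(x)\cap N(z)$ is stable under both, so it is empty
or equal to both $N(x)$ and $N(z)$. Thus vertices at distance two have the same
neighbors, and the connected graph $\Gamma$ has diameter at most two. It follows
that $x$ and $z$ commute if and only if $N(x)=N(z)$. So commuting is an
equivalence relation on $X$. It has $r$ classes of a common size $s$, and
$m=(r-1)s$. We have $r\ne1$ since $G$ is nonabelian, and $r\ne2$ since otherwise
every element of $X$ would stabilize both classes. Therefore $s=1$, or
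$(r,s)=(3,2)$, or $m=6$.

\textit{Step 1.} $s=1$. Then $\varphi_x$ is a $(d-1)$-cycle. The stabilizer of $x$
in $\Inn(X)$ centralizes $\varphi_x$ and hence equals $\langle\varphi_x\rangle$.
So $\Inn(X)$ is sharply $2$-transitive. Every finite sharply $2$-transitive group
has a regular elementary abelian normal subgroup $A$, see \cite[\S7.6]{DM}.
Identify $X$ with $A$. Then $\varphi_0$ is an automorphism $\alpha$ of $A$ which
is transitive on $A\setminus\{0\}$. By Schur's lemma $\alpha$ generates a field
$\FF_q$, over which $A$ is one-dimensional. Conjugating $\varphi_0$ by
translations we get $X\simeq\Aff(q,\alpha)$, where $\alpha$ generates
$\FF_q^\times$ and $3\le q=m+1\le7$. These are the six affine racks of
Table~\ref{tab:racks}.

\textit{Step 2.} $(r,s)=(3,2)$. Then $\Gamma$ is the graph of the octahedron, and
$\varphi_x$ is a quarter turn about the axis through $x$. Hence $\Inn(X)$ is the
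rotation group $\Sym_4$, and $x\mapsto\varphi_x$ maps the six elements of $X$
onto its class of six quarter turns. Thus $X\simeq\rB$.

\textit{Step 3.} $m=6$. We show that $s=1$. Let $y\in N(x)$. The class of $y$ is
contained in $N(x)=\{y_i\mid i\in\ndZ/6\ndZ\}$. If $y_i$ commutes with $y=y_0$,
then $\varphi_{y_i}$ and $\varphi_y$ are commuting $6$-cycles with the same
support, so $\varphi_{y_i}=\varphi_y^{\pm1}$. Evaluation at $x$ gives
$i\in\{0,2\}$ by \eqref{eq:three}. Conjugation by $x^{-i}$ shows that $y_{-i}$
commutes with $y$ as well. Hence also $-i\in\{0,2\}$, and $i=0$.

\subsection{The case $k\ge2$}
\label{ss:several}

The \textit{type} of a pair $(x,y)$ of adjacent elements is $(p,n)$, where $p$ is
the length of the cycle of $\varphi_x$ through $y$ and $n=n(x,y)$. The type is
$G$-invariant, and in particular constant along this cycle. The cycle contributes
the \textit{weight} $p(\frac12-\frac1n)$ to $\cS$. Type $(2,3)$ has weight $1/3$,
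types $(2,4)$ and $(3,3)$ have weight $1/2$, and all other weights are larger.

Since $k\ge2$, no weight exceeds $2/3$, and so $p=2$ whenever $n\ge4$. If $n=3$,
then $(x,y)$ is conjugate to $(y,x)$. In both cases $(x,y)$ and $(y,x)$ have the
same type, and we may speak of the type of an edge.

\textit{Step 1. All edges have the same type.} Suppose not. Three cycles would
all have weight $1/3$, so $k=2$. Either one cycle has weight $1/3$ or both have
weight $1/2$. Hence there is a type $(2,n)$ with $n\le4$ which belongs to exactly
one cycle. Every vertex lies on exactly two edges of this type, and by
Lemma~\ref{lem:connected} these edges form a $d$-gon. Starting from one of them,
the sequence \eqref{eq:walk} is a closed walk of length $n$ in the $d$-gon which
never turns back, because $a_i$ maps the edge $\{a_{i-1},a_i\}$ to the different
edge $\{a_{i+1},a_i\}$. Thus $d\le n\le4\le m$, which is absurd.

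The common type has weight at most $1/2$, so it is $(2,4)$, $(3,3)$ or $(2,3)$.

\textit{Step 2. The type is not $(2,4)$.} Otherwise $k=2$ and all $\varphi_x$ are
involutions. Define a new graph on $X$ by joining $x$ to $y\trid x$ for all
$y\in N(x)$. It is $G$-stable, and it is connected since the $\varphi_y$ generate
a transitive group. For $y\in N(x)$ the element $x$ commutes with $yxy$, and
hence with $y\trid x$, because $y^2$ is central. Therefore
\[
(x\trid y)\trid x=x\trid(y\trid x)=y\trid x.
\]
So $x$ has at most $k=2$ neighbors in the new graph, and it fixes them. But an
automorphism of a connected graph of valency at most two which fixes a vertex and
its neighbors is trivial. This contradicts $\varphi_x\ne\id$.

\textit{Step 3. Lines.} Now the type is $(p,3)$ with $p\in\{2,3\}$. For an edge
$\{x,y\}$ call $\{x,y_0,\dots,y_{p-1}\}$ a \textit{line}. Since all cycles have
length $p$, \eqref{eq:three} shows that each point of a line permutes the others
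cyclically. Hence every edge lies in exactly one line, every point lies on $k$
lines, and an element commuting with two points of a line commutes with all of
them.

Let $L$ be a line and let $z\notin L$ have a neighbor in $L$; such pairs exist as
$k\ge2$. Then $z$ has at least $p$ neighbors in $L$, and they lie on different
lines through $z$. Thus $p^2\le pk=m\le6$, so $p=2$ and $k\in\{2,3\}$. By
\eqref{eq:three},
\begin{equation}
\label{eq:comm}
x\trid y=y\trid x\qquad\text{for all adjacent $x,y$.}
\end{equation}
We claim that
\begin{equation}
\label{eq:line}
\text{$z$ commutes with exactly one point of $L$.}
\end{equation}
Indeed, the $\varphi_u$ with $u\in L$ are the transpositions of a group isomorphic
to $\Sym_3$. If none of them fixes $z$, then the orbit of $z$ contains the four
points $z$ and $u\trid z=z\trid u$, $u\in L$. So this orbit is regular. Then any
$u\in L$ moves its six points and two points of $L$, contradicting $m\le6$.

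\textit{Step 4. Coxeter generators.} We construct a path $x_1,\dots,x_{k+1}$ in
$\Gamma$ in which non-consecutive vertices commute. Choose an edge $\{x_1,x_2\}$.
By \eqref{eq:line}, a second line through $x_2$ contains a point $x_3$ commuting
with $x_1$. This suffices if $k=2$. Let $k=3$. For $u\in N(x_1)\cap N(x_3)$ the
points $u$, $x_1\trid u$, $x_3\trid u$ are distinct by \eqref{eq:comm}. Hence the
commuting involutions $\varphi_{x_1},\varphi_{x_3}$ generate a group whose orbits
on $N(x_1)\cap N(x_3)$ have size four. As $\#N(x_3)=6$, some neighbor of $x_3$
commutes with $x_1$, and then so does a whole line through $x_3$. This line does
not contain $x_2$, and \eqref{eq:line} gives a point $x_4$ on it commuting with
$x_2$.

By the Coxeter presentation, $(i\ i+1)\mapsto\varphi_{x_i}$ defines a homomorphism
$\Sym_{k+2}\to\Inn(X)$. The map $x\mapsto\varphi_x$ is injective on $X$, since
$\varphi_x=\varphi_z$ and \eqref{eq:comm} give $u\trid x=u\trid z$ for
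$u\in N(x)$. We thus obtain a morphism of racks from the transpositions of
$\Sym_{k+2}$ to $X$. It is injective and preserves adjacency, because any pair of
distinct transpositions is conjugate to $((1\,2),(2\,3))$ or $((1\,2),(3\,4))$. A
transposition has $2k=m$ neighbors, so the image contains all neighbors of its
points. Since $\Gamma$ is connected, the image is $X$. Hence $X\simeq\rA$ or
$X\simeq\rC$, and Theorem~\ref{thm:racks} is proved.

\section{Yetter-Drinfeld modules}

The following facts can be found in \cite{AS02}. Let $\fie$ be a field. A
Yetter-Drinfeld module over $\fie G$ is a $\fie G$-module
$V=\bigoplus_{g\in G}V_g$ with $hV_g=V_{hgh^{-1}}$. Its braiding is
$c(v\otimes w)=gw\otimes v$ for $v\in V_g$. The Nichols algebra $\NA(V)$ has the
components $\NA_n(V)=V^{\otimes n}/\ker\mathfrak S_n$, where $\mathfrak S_n$ is
the quantum symmetrizer; for example $\mathfrak S_2=1+c$. Every connected graded
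braided Hopf algebra generated by its degree one part $V$ maps onto $\NA(V)$.
Hilbert series are denoted by $\Hilb$.

\subsection{Change of the base field}

Let $M$ be a Yetter-Drinfeld module over $\ndZ G$ which is free of finite rank
over $\ndZ$, and put $M_\fie=\fie\otimes_\ndZ M$. The subring $R_\ndZ$ of
$\NA(M_\ndQ)$ generated by $M$ is a lattice in each degree. It is $G$-stable and
$G$-graded, and $\Delta(R_\ndZ)\subseteq R_\ndZ\otimes R_\ndZ$. Hence
$R=\fie\otimes_\ndZ R_\ndZ$ is a connected graded braided Hopf algebra generated
by $M_\fie$, with the same Hilbert series as $\NA(M_\ndQ)$. Let $\pi$ be the
projection of $R$ onto $B=\NA(M_\fie)$.

\begin{lem}
\label{lem:divides}
There is a graded subspace $K\subseteq R$ with $\Hilb_R=\Hilb_K\Hilb_B$.
\end{lem}

\begin{proof}
Let $\delta=(\id\otimes\pi)\Delta$ and $K=\{r\in R\mid\delta(r)=r\otimes1\}$.
Choose a graded linear section $\sigma$ of $\pi$ and a graded linear projection
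$f:R\to K$. It suffices to show that both graded maps
\[
K\otimes B\to R,\quad a\otimes b\mapsto a\sigma(b),
\qquad\text{and}\qquad
F=(f\otimes\id)\delta:R\to K\otimes B
\]
are injective. For the first one this follows from
\[
\delta(a\sigma(b))=(a\otimes1)\delta(\sigma(b))\in a\otimes b+R\otimes B_{<j}
\qquad\text{for $a\in K$, $b\in B_j$.}
\]
Suppose that $r\ne0$ is homogeneous of least degree in $\ker F$. Coassociativity
gives $(F\otimes\id)\delta(r)=(\id\otimes\Delta)F(r)=0$, so
$\delta(r)\in\ker F\otimes B$. By minimality $\delta(r)=r\otimes1$. Then $r\in K$
and $F(r)=r\otimes1\ne0$, a contradiction.
\end{proof}

\begin{thm}
\label{thm:fields}
Assume that $\Hilb_{\NA(M_\ndQ)}(t)$ is a finite product of polynomials $(n)_t$
with $n\le7$, and that $\dim\NA_2(M_\fie)=\dim\NA_2(M_\ndQ)$. Let
$\mu=\dim\NA_3(M_\ndQ)-\dim\NA_3(M_\fie)$. Then at least $\mu$ of the factors are
$(6)_t$, and replacing $\mu$ of these by $(3)_t$ gives $\Hilb_{\NA(M_\fie)}(t)$.
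\end{thm}

\begin{proof}
By Lemma~\ref{lem:divides}, $\Hilb_K$ divides $\Hilb_{\NA(M_\ndQ)}$ in $\ndZ[t]$,
and $\Hilb_K=1+\mu t^3+\cdots$. Hence
$\Hilb_K=\prod_{j=2}^7\Phi_j^{\mu_j}$ is a product of cyclotomic polynomials, and
writing $\Hilb_K=\prod_\zeta(1-\zeta t)$ we have $\sum\zeta=\sum\zeta^2=0$. The
contributions of $\Phi_j$ to these two sums are as follows.
\[
\begin{array}{c|rrrrrr}
j&2&3&4&5&6&7\\
\hline
\sum\zeta&-1&-1&0&-1&1&-1\\
\sum\zeta^2&1&-1&-2&-1&-1&-1
\end{array}
\]
Adding the rows gives $\mu_3=\mu_4=\mu_5=\mu_7=0$, and then $\mu_2=\mu_6$. Since
$\Phi_2\Phi_6=1+t^3$, we get $\Hilb_K=(1+t^3)^\mu$. Among the $(n)_t$ with $n\le7$
only $(6)_t=(1+t^3)(3)_t$ is divisible by $\Phi_6$, and only once. The claim
follows.
\end{proof}

\subsection{Quadratic relations}

Let $V$ be a finite-dimensional absolutely irreducible Yetter-Drinfeld module
over $\fie G$ with support $X$, and fix $x\in X$. Then $V$ is determined by the
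representation $\rho$ of $C_G(x)$ on $V_x$, which is absolutely irreducible. By
Schur's lemma there is a scalar $\lambda$ by which each $y\in X$ acts on $V_y$.
Put $e=\dim V_x$ and $d_V=\dim V=de$. We say that $\NA(V)$ has \textit{many
quadratic relations} if $\dim\NA_2(V)\le d_V(d_V+1)/2$, that is, if
$\dim\ker(1+c)\ge\binom{de}2$.

The kernel of $1+c$ is a direct sum over the $c$-orbits in $X\times X$. Since $c$
permutes the spaces $V_y\otimes V_z$ of one orbit cyclically, the summand of the
orbit of $(y,z)$ projects isomorphically onto
\begin{equation}
\label{eq:fixed}
\{w\in V_y\otimes V_z\mid(-c)^{n(y,z)}w=w\}.
\end{equation}

\begin{lem}
\label{lem:count}
Assume that $\NA(V)$ has many quadratic relations. Then $e\cS\le1$. If $e=1$,
then $\rho(x)=-1$.
\end{lem}

\begin{proof}
The space \eqref{eq:fixed} has dimension at most $e^2$. For $y=z$ its dimension
is at most $\binom{e+1}2$, since $c$ is then $\lambda$ times the flip, and $1+c$
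is injective on the span of the $v_i\otimes v_j$ with $i<j$ for any basis $(v_i)$
of $V_y$. By \eqref{eq:orbits},
\[
\dim\ker(1+c)\le d\binom{e+1}2+e^2\left(\binom d2-d\cS\right)
=\binom{de}2+de(1-e\cS).
\]
Thus $e\cS\le1$. If $e=1$ and $\lambda\ne-1$, then the diagonal contributes
nothing, and $\dim\ker(1+c)\le\binom d2-d\cS<\binom d2$.
\end{proof}

\begin{thm}[Gra\~na, Heckenberger, Vendramin]
\label{thm:YD}
Let $\fie$ be any field, and let $V$ be a finite-dimensional absolutely
irreducible Yetter-Drinfeld module over $\fie G$ whose support $X$ generates the
nonabelian group $G$. Let $x\in X$, let $\rho$ be the representation of $C_G(x)$
on $V_x$, and let $d_V=\dim V$. Then the following conditions are equivalent.
\begin{enumerate}
\item $\dim\NA_2(V)\le d_V(d_V+1)/2$.
\item $\dim V_x=1$, the rack $X$ occurs in Table~\ref{tab:racks}, and $\rho$ is as
in Table~\ref{tab:characters}.
\item $\Hilb_{\NA(V)}(t)=(n_1)_t\cdots(n_{d_V})_t$ for some positive integers
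$n_1,\dots,n_{d_V}$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (1). Then $e\cS\le1$ by Lemma~\ref{lem:count}, so $X$ occurs in
Table~\ref{tab:racks} by Theorem~\ref{thm:racks}. If $X\simeq\rC$, then $\cS=1$
and hence $e=1$. In the other cases $C_G(x)$ is abelian by
Lemmas~\ref{lem:affine}--\ref{lem:TB} below, and again $e=1$. Now $\rho(x)=-1$ by
Lemma~\ref{lem:count}, and the remaining values of $\rho$ are given by
Lemmas~\ref{lem:AC} and~\ref{lem:TB}. This proves (2).

Proposition~\ref{pro:series} shows that (2) implies (3). A product as in (3) is
bounded coefficientwise by $(1-t)^{-d_V}$, and the coefficient of $t^2$
gives~(1).
\end{proof}

In Table~\ref{tab:characters}, $y$ is any neighbor of $x$. For $\rA$ and $\rC$ the
element of $X$ corresponding to $(i\,j)$ is $x_{ij}$, with a labeling such that
$x=x_{12}$.

\begin{table}[ht]
\caption{The characters $\rho$}
\label{tab:characters}
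\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Rack & Generators of $C_G(x)$ & Their images under $\rho$\\
\hline
$\rD$, $\Aff(5,\alpha)$, $\Aff(7,\alpha)$ & $x$ & $-1$\\
\hline
$\rT$ & $x,\ (x\trid y)y$ & $-1,\ 1$\\
\hline
$\rB$ & $x,\ y^2\trid x$ & $-1,\ -1$\\
\hline
$\rA$ & $x,\ x_{34}$ & $-1,\ \epsilon$, where $\epsilon=\pm1$\\
\hline
$\rC$ & $x,\ x_{34},\ x_{35}$ & $-1,\ \epsilon,\ \epsilon$, where $\epsilon=\pm1$\\
\hline
\end{tabular}
\end{center}
\end{table}

\section{Examples}

It remains to justify Table~\ref{tab:characters} and to factorize the Hilbert
series. For group-theoretic statements close to the first two lemmas see
\cite[\S2]{HMV} and \cite[Prop.\,3.2]{AFGV}.

\subsection{Affine racks of prime order}

\begin{lem}
\label{lem:affine}
If $X\simeq\Aff(p,\alpha)$ with $p$ prime, then $C_G(x)=\langle x\rangle$.
\end{lem}

\begin{proof}
The elements of $G$ acting by translations form a normal subgroup $A$, which is
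transitive on $X$. It is abelian because $A/Z(G)$ is cyclic. Hence
$T=\{axa^{-1}x^{-1}\mid a\in A\}$ is a subgroup normalized by $x$, and $X=Tx$.
Thus $G=T\langle x\rangle$, and $[G:\langle x\rangle]\le\#T=d=[G:C_G(x)]$.
\end{proof}

\subsection{The racks $\rA$ and $\rC$}

\begin{lem}
\label{lem:AC}
Let $X\simeq\rA$ or $X\simeq\rC$. Then $C_G(x)$ has the generators given in
Table~\ref{tab:characters}, and it is abelian for $\rA$. Every linear character
$\rho$ of $C_G(x)$ with $\rho(x)=-1$ is as in that table.
\end{lem}

\begin{proof}
Here $\Inn(X)\simeq\Sym_l$ with $l=4$ or $5$. The elements $x_{i,i+1}$ generate
$G$, satisfy the braid relations, and have the central square $x^2$. By the
Coxeter presentation the surjection $G/\langle x^2\rangle\to\Sym_l$ is bijective.
The group $C_G(x)$ is the preimage of the centralizer of $(1\,2)$, which gives the
generators. Finally, $x$ commutes with $x_{34}$, we have $x_{34}^2=x^2$, and for
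$l=5$ the element $x_{35}=x_{45}\trid x_{34}$ is conjugate to $x_{34}$ in
$C_G(x)$.
\end{proof}

\subsection{The racks $\rT$ and $\rB$}

\begin{lem}
\label{lem:TB}
Let $X\simeq\rT$ or $X\simeq\rB$. Then $C_G(x)$ is abelian and has the generators
given in Table~\ref{tab:characters}. If $\NA(V)$ has many quadratic relations,
then $\rho$ is as in that table.
\end{lem}

\begin{proof}
Let $y\in N(x)$. As $\varphi_x$ and $\varphi_y$ are $m$-cycles, the group
$\langle x,y\rangle$ contains $N(x)\cup N(y)=X$ and equals $G$. Put $h=xyx=yxy$.
Then $z=h^2=(xy)^3$ and $x^m=y^m$ are central. The group $G/\langle z,x^m\rangle$
is generated by $a=h$ and $b=(xy)^{-1}$, which satisfy $a^2=b^3=(ba)^m=1$. These
relations present $\mathbb{A}_4$ for $m=3$ and $\Sym_4$ for $m=4$, so this group
has order at most $dm$. The image of $x$ in it has order $m$. Hence
$[G:\langle x,z\rangle]\le d$, and $C_G(x)=\langle x,z\rangle$ is abelian. From
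$z=x^2yx^2y=xy^2xy^2$ we get
\[
x^{-m-1}z=
\begin{cases}
(x\trid y)y&\text{if $m=3$,}\\
y^2\trid x&\text{if $m=4$,}
\end{cases}
\]
which is the second generator in the table.

Assume that $\NA(V)$ has many quadratic relations. Since $C_G(x)$ is abelian,
$e=1$, and $\lambda=-1$ by Lemma~\ref{lem:count}. We have to show that
$\rho(z)=1$. For $v\in V_x$ and $w\in V_y$ the braiding acts by
\[
v\otimes w\mapsto xw\otimes v\mapsto-xyv\otimes xw
\mapsto-yxw\otimes xyv=-hw\otimes hv.
\]
Taking $w=hv$ we see that $(-c)^3=\rho(z)$ on $V_x\otimes V_y$. All orbits of size
three are conjugate under $G$. So if $\rho(z)\ne1$, then by \eqref{eq:fixed} only
the orbits of size at most two contribute to $\ker(1+c)$. There are $4<\binom42$
of them for $\rT$ and $9<\binom62$ for $\rB$, a contradiction.
\end{proof}

\subsection{Hilbert series}

Let $X$ be a rack of Table~\ref{tab:racks}. Its enveloping group $G_X$ has the
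generators $X$ and the relations $yzy^{-1}=y\trid z$. We define Yetter-Drinfeld
modules $M$ over $\ndZ G_X$, called the \textit{models}. The first model has a
basis $(v_z)_{z\in X}$ with
\[
\deg v_z=z,\qquad yv_z=-v_{y\trid z}\quad\text{for $y,z\in X$.}
\]
For $\rA$ and $\rC$ there is a second model. It is spanned by vectors
$v_{ij}=-v_{ji}$ of degree $x_{ij}$, and the transpositions act by permuting the
indices.

The next theorem is our only input about particular Nichols algebras.

\begin{thm}
\label{thm:complex}
For every model $M$ the Hilbert series of $\NA(M_\ndC)$ is the one given in
Table~\ref{tab:nichols} for characteristic zero.
\end{thm}

These results precede \cite{GHV}. See \cite{FK} and \cite[Example 6.4]{MS} for
$\rD$ and $\rA$, and \cite[Thms.\,6.12, 6.15, 6.16]{AG} for $\rB$, $\rT$ and
$\Aff(5,2)$; the algebra of $\Aff(5,3)$ is dual to that of $\Aff(5,2)$. For $\rC$
they are due to Roos and Gra\~na, see \cite{FK} and \cite[Thm.\,2.4]{GG}, and for
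$\Aff(7,3)$ and $\Aff(7,5)$ to Gra\~na \cite{zoo}. A survey with attributions is
contained in \cite{AFGV}.

\begin{prop}
\label{pro:series}
If $V$ satisfies condition (2) of Theorem~\ref{thm:YD}, then $V\simeq M_\fie$ as a
braided vector space for some model $M$, and $\Hilb_{\NA(V)}(t)$ is a product of
$d_V$ polynomials $(n)_t$.
\end{prop}

\begin{proof}
The projection $G_X\to G$ is the identity on $X$. So $X$ is a generating conjugacy
class of $G_X$, and we may replace $G$ by $G_X$ without changing the braiding of
$V$. On the generators of $C_G(x)$ the first model has the values in
Table~\ref{tab:characters} with $\epsilon=-1$, and the second has those with
$\epsilon=1$. Hence $V\simeq M_\fie$.

In the first model $-c$ permutes the vectors $v_y\otimes v_z$ as $c$ permutes
$X\times X$. In the second model, for distinct $i,j,k,l$, it fixes
$v_{ij}\otimes v_{ij}$, sends $v_{ij}\otimes v_{kl}$ to $-v_{kl}\otimes v_{ij}$,
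and sends $v_{ij}\otimes v_{jk}$ to $v_{ki}\otimes v_{ij}$. So all spaces
\eqref{eq:fixed} are one-dimensional, and $\dim\NA_2(M_\fie)$ does not depend on
$\fie$. The symmetrizers have the same ranks over $\ndQ$ and $\ndC$. By
Theorem~\ref{thm:complex}, $\Hilb_{\NA(M_\ndQ)}$ is therefore a product of $d_V$
factors $(n)_t$ with $n\le7$, and Theorem~\ref{thm:fields} applies.
\end{proof}

This completes the proof of Theorem~\ref{thm:YD}.

\appendix

\section{The exception in characteristic two}

We finally determine the number $\mu$ of Theorem~\ref{thm:fields}, and thereby
recover all of Table~\ref{tab:nichols}, including the algebra of dimension $36$
discovered in \cite{GHV}.

\begin{prop}
Let $M$ be a model. Then $\mu=1$ if $X\simeq\rT$ and $\mathrm{char}\,\fie=2$, and
$\mu=0$ otherwise.
\end{prop}

\begin{proof}
The number of factors $(6)_t$ bounds $\mu$. It is $6$ for $\Aff(7,\alpha)$, $4$
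for $\rC$, $1$ for $\rT$, and $0$ for the other racks. The degree three part $W$
of $\ker\pi$ is a Yetter-Drinfeld module of dimension $\mu$. Hence any element of
its support is a product of three elements of $X$ and has at most $\mu$
conjugates. For $\Aff(7,\alpha)$ such a product acts as $a\mapsto b-a$ and has at
least $7$ conjugates. For $\rC$ it maps to an odd element of $\Sym_5$ and has at
least $10$ conjugates. In both cases $W=0$.

Let $X=\rT=\Aff(4,\omega)$. Since $\mu\le1$ and $\Inn(X)\simeq\mathbb{A}_4$ has
trivial center, the support of $W$ acts trivially on $X$. The monomials of length
three whose degree acts trivially are
$w_{a,b}=v_a\otimes v_{a\trid b}\otimes v_b$ with $a,b\in\FF_4$. So $\mu$ is the
difference of the ranks of $\mathfrak S_3$ on their span over $\ndQ$ and over
$\fie$. We have $(c\otimes\id)w_{a,b}=-w_{b\trid a,b}$ and
$(\id\otimes c)w_{a,b}=-w_{a,a\trid b}$. Therefore $\mathfrak S_3w_{a,a}=0$ and
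\[
\mathfrak S_3w_{0,1}=w_{0,1}-w_{\omega^2,1}+w_{\omega^2,0}-w_{1,0}
+w_{1,\omega}-w_{0,\omega}.
\]
For $a\ne b$ regard $w_{a,b}$ as an oriented edge from $a\in X$ to the element
$b'$ of a second copy of $X$. These twelve edges form a cube, and the sum above is
the boundary of the union of two adjacent faces. Orient the six faces
coherently. As $G$ is transitive on the edges, the image of $\mathfrak S_3$ is
spanned by all $\partial(F+F')$ with $F,F'$ adjacent faces. The kernel of
$\partial$ is spanned by the sum of the six faces.

If $2\ne0$ in $\fie$, then the elements $F+F'$ span all faces, as one sees from
three faces meeting at a vertex. The rank is then $5$. If $2=0$, then they span
the hyperplane with coefficient sum zero, which contains $\ker\partial$, and the
rank is $4$.
\end{proof}

\end{document}
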